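\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathfrak{B}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\cok}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{$\mathcal{L}$-- and $\mathcal{R}$--cross-sections in the ideals and Rees factors of the Brauer semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the cross-sections of Green's relations $\mathcal L$ and $\R$ in all ideals of the Brauer semigroup $\B_n$ and in their Rees factors. For $n\geq7$ and $r\geq6$, the ideal of elements of rank at most $r$ has exactly $n!$ $\R$--cross-sections, and each extends uniquely to $\B_n$. This remains true if only its two highest singular ranks are retained. The bound $6$ is best possible: for $2\leq r\leq5$ the number of cross-sections grows at least doubly exponentially in $n$. For $n\geq5$ and $r\geq3$, every isomorphism between cross-sections of the ideal is a conjugation.
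\end{abstract}

\section{Introduction}\label{s1}

A {\em cross-section} of an equivalence relation on a semigroup is a system of representatives of its classes which is closed under multiplication. For Green's relations $\mathcal L$ and $\R$ one speaks of $\mathcal L$-- and $\R$--cross-sections.

These are known for several classical monoids. The symmetric inverse semigroup is treated in \cite{GM}, the full transformation semigroup $\mathcal T_n$ in \cite{Pe,Bo1}, the monoid of order-preserving transformations in \cite{Bo2}, and partial wreath products in \cite{Ko}. The work closest to ours is that of Kudryavtseva, Maltcev and Mazorchuk \cite{KMM} on the Brauer semigroup $\B_n$. They proved that for $n\geq7$ it has $n!$ $\R$--cross-sections. These form two $\Sy_n$-conjugacy classes, represented by the non-isomorphic {\em regular} and {\em alternating} cross-sections. Generating sets of the ideals of $\B_n$ were studied in \cite{EG}, but we know of no earlier work on their cross-sections.

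We show that the classification of \cite{KMM} holds under a much weaker hypothesis. Fix one rank $r$ with $6\leq r\leq n-2$, and choose an element in each $\R$--class of that rank. Assume only that, among the chosen elements and their pairwise products, no $\R$--class of rank $r$ or $r-2$ contains two different elements. Then the chosen elements lie in a unique $\R$--cross-section of $\B_n$ (Theorem~\ref{main}). The situation of \cite{KMM} is $r=n-2$. At the other extreme, an ideal made of just four $\mathcal D$--classes already has no cross-sections other than those coming from $\B_n$, however large $n$ is.

We also describe the cross-sections of all the remaining ideals and Rees factors, and determine exactly when restriction from $\B_n$ is a bijection (Corollary~\ref{sharp}). In rank $4$, and for one of the two families in rank $5$, the description is a bijection with certain systems of orientations, whose number we estimate but do not compute. Finally, isomorphism coincides with conjugacy whenever two singular ranks are present and the higher one is at least $3$ (Theorem~\ref{iso}). In particular, $\B_5$ has three isomorphism classes of $\R$--cross-sections, which corrects a remark in \cite{KMM}, and $\B_6$ has four.

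Section~\ref{s2} fixes the notation. In Section~\ref{s3} we encode cross-sections by ordered and oriented paths, and prove a rigidity statement for such data. The extension and isomorphism theorems are proved in Section~\ref{s4}. Small ranks and principal factors are the subject of Section~\ref{s5}.

\section{Preliminaries about the Brauer semigroup and its ideals}\label{s2}

Put $m=\lfloor n/2\rfloor$. All ranks below lie between $0$ and $n$ and have the parity of $n$. For a rank $s$ let $M_s=\{\pm1,\dots,\pm\lfloor s/2\rfloor\}$, with $0$ adjoined if $n$ is odd, and let $M=M_n$. An {\em edge} is a two-element subset of $M$, and a {\em matching} is a set of disjoint edges. We write $\kappa+e$ and $\kappa-e$ for adding and deleting an edge. The points not covered by $\kappa$ are {\em free}. They form the set $F(\kappa)$, whose size is the {\em rank} of $\kappa$.

An element of $\B_n$ is a triple $\alpha=[\ker\alpha,f_\alpha,\cok\alpha]$ consisting of two matchings and a bijection $f_\alpha:F(\ker\alpha)\to F(\cok\alpha)$. It is drawn on a left and a right copy of $M$. The kernel gives the left arcs, the cokernel gives the right arcs, and $f_\alpha$ gives the {\em lines}, whose number is $\rank\alpha$. To form $\alpha\beta$, glue the right side of $\alpha$ to the left side of $\beta$ and discard closed loops. Thus $\ker\alpha\beta\supseteq\ker\alpha$ and $\cok\alpha\beta\supseteq\cok\beta$. If no edge of $\ker\beta$ has exactly one end in $F(\cok\alpha)$, then
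\begin{equation}\label{prod}
\ker\alpha\beta=\ker\alpha\cup\{f_\alpha^{-1}(d):d\in\ker\beta,\ d\subseteq F(\cok\alpha)\},
\end{equation}
and $f_{\alpha\beta}$ is a restriction of $f_\beta\circ f_\alpha$.

Two elements are $\R$--related if and only if they have the same kernel, and $\mathcal D$--related if and only if they have the same rank \cite{Ma}. The ideals are the sets $I_r=\{\alpha:\rank\alpha\leq r\}$. For $t\leq r$ let $Q_{t,r}=I_r/I_{t-2}$, understood as $I_r$ if $t\leq1$. Its nonzero $\R$--classes are the $\R$--classes of $\B_n$ of ranks $t,\dots,r$.

Reflection of diagrams exchanges $\mathcal L$ and $\R$, so from now on ``cross-section'' means ``$\R$--cross-section''. We omit the zero of a Rees factor. A cross-section of $Q_{t,r}$ is then a set $T$ with exactly one element $\alpha_\kappa$ for each kernel $\kappa$ of rank $t,\dots,r$, such that every product of two of its elements lies in $T$ or has rank less than $t$. We write $f_\kappa$ for the bijection of $\alpha_\kappa$. An element of rank $n$ in a cross-section is the identity, and it can be removed or adjoined at will. Hence it suffices to consider $r\leq n-2$, with $\B_n$ corresponding to $I_{n-2}$.

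A {\em seed of rank $r$} is a set $G$ with exactly one element for each kernel of rank $r$, such that elements of $G\cup G^2$ of rank at least $r-2$ with equal kernels are equal. If $t\leq r-2$, the elements of rank $r$ in a cross-section of $Q_{t,r}$ form a seed.

The edges $p_i=\{-i,i\}$, $1\leq i\leq m$, are called {\em letters}. Set
\begin{gather*}
\pi=\{p_1,\dots,p_m\},\qquad \mu_s=\{p_i:i>s/2\},\\
z_*=[\pi,\id,\pi],\qquad z_s=[\mu_s,\id,\mu_s].
\end{gather*}
We identify $\B_s$ with $z_s\B_nz_s$, the set of elements whose kernel and cokernel contain $\mu_s$. Formula \eqref{prod} has the following consequence.
\begin{itemize}
\item[(E)] Let $\Lambda$ be a cross-section of $\B_s$ and let $\cok\alpha\supseteq\mu_s$. For every $\kappa\supseteq\ker\alpha$ the set $\alpha\Lambda$ has an element with kernel $\kappa$. It is unique if $\cok\alpha=\mu_s$.
\end{itemize}
Indeed, one multiplies $\alpha$ by the element of $\Lambda$ with kernel $\cok\alpha\cup f_\alpha(\kappa\setminus\ker\alpha)$.

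For a matching $\kappa$, consider the multigraph on $M$ formed by the edges of $\pi$ and of $\kappa$. If $n$ is odd, the component of $0$ is a possibly trivial path from $0$ to a free point, which we call the {\em root}. The other components are {\em cycles}, possibly of length two, and paths joining two free points, which we call {\em strings}. A matching of rank $s$ has $\lfloor s/2\rfloor$ strings. The {\em leader} of a string or cycle is the least $i$ such that it contains $p_i$. Directly from the multiplication we get:
\begin{itemize}
\item[(C)] $\cok(z_q\alpha)$ consists of $\cok\alpha$ and the $f_\alpha$-images of the pairs of ends of those strings of $\ker\alpha$ whose leader exceeds $q/2$.
\end{itemize}
When a rank $r$ is fixed, a letter, string or cycle is {\em outer} if it is disjoint from $M_r$, and {\em inner} otherwise.

\section{Canonical $\R$--cross-sections and framings}\label{s3}

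As in \cite{KMM}, we call a cross-section {\em canonical} if each of its elements of rank $s$ has cokernel $\mu_s$. The first lemma shows that every cross-section of $Q_{t,r}$ is conjugate to a canonical one. For $\B_n$ this is \cite[Proposition~16]{KMM}.

\begin{lemma}\label{cok}
\begin{enumerate}[(i)]
\item Let $G$ have exactly one element for each kernel of rank $s$, and let $\alpha\beta=\alpha$ whenever $\alpha,\beta\in G$ and $\rank\alpha\beta=s$. Then all elements of $G$ have the same cokernel $\nu_s$, and $[\nu_s,\id,\nu_s]\in G$.
\item In a cross-section of $Q_{t,r}$, $r\leq n-2$, we have $\nu_r\subset\nu_{r-2}\subset\dots\subset\nu_t$, and every element is a product of elements of rank $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $\alpha,\alpha'\in G$. Choose a point $a$ on a right arc of $\alpha$ and a point $b\neq a$ on a right arc of $\alpha'$. Join $a$ to $b$ on the right side of both diagrams. Each loses one right arc and no line. Repeat this on the remaining right points until there are no right arcs. The edges used form a matching of rank $s$; let $\beta\in G$ have this kernel. Then $\alpha\beta$ and $\alpha'\beta$ have rank $s$, so they equal $\alpha$ and $\alpha'$. Hence $\cok\alpha=\cok\beta=\cok\alpha'$. The element with kernel $\nu_s$ is idempotent, so its bijection is the identity.

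(ii) Let $\alpha$ have rank $s<r$, and let $\beta$ have rank $s+2$ and kernel contained in $\nu_s$. By \eqref{prod}, $\alpha\beta=\alpha$, so $\nu_{s+2}\subset\nu_s$. Next fix $p\in\nu_r$. Again by \eqref{prod},
\begin{equation}\label{gen}
\alpha_{\kappa+e}=\alpha_\kappa\,\alpha_{\nu_r-p+f_\kappa(e)},
\end{equation}
which gives the last assertion.
\end{proof}

A {\em frame} of a matching $\kappa$ of rank $s$ is a linear order on its strings together with an orientation of each string. We identify it with the bijection $f_\kappa:F(\kappa)\to M_s$ which sends the initial and terminal ends of the $i$-th string to $-i$ and $i$, and the free end of the root to $0$. So a bijection is a frame exactly when it maps the ends of every string to a letter.

Let $\eps=\pm1$. For an edge $e=\{a,b\}$ with $|a|\leq|b|=j$, define $g_e:M\setminus e\to M_{n-2}$ by
\begin{equation}\label{ge}
g_e(x)=\begin{cases}
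x,&|x|<j,\\
a,&x=-b,\\
\sigma\cdot(x-\sgn x),&|x|>j,
\end{cases}
\end{equation}
where $\sigma=1$ if $e$ is a letter and $\sigma=\eps$ otherwise. An {\em $\eps$-framing of height $r$} is a choice of frames for all matchings of rank at most $r$ such that
\begin{equation}\label{rule}
f_{\kappa+e}=g_{f_\kappa(e)}\circ f_\kappa\quad\text{on }F(\kappa+e).
\end{equation}
Its {\em associated set} consists of the elements $\alpha_\kappa=[\kappa,f_\kappa,\mu_{\rank\kappa}]$. In words, \eqref{rule} says that the strings not touched by $e$ keep their order, and that the following rules hold.
\begin{itemize}
\item[(F1)] If $e$ closes a string into a cycle, the other orientations do not change.
\item[(F2)] If $e$ joins two strings, the new string takes the place of the earlier one and extends its orientation. The orientations of the strings which follow both are multiplied by $\eps$. The others do not change.
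\item[(F3)] If $e$ attaches a string to the root, the orientations of the later strings are multiplied by $\eps$. The others do not change.
\end{itemize}

The {\em standard} $\eps$-framing, of height $n$, is defined as follows. Order the strings by their leaders. (The $\R$--cross-sections of $\mathcal T_n$ arise from the same ordering of blocks by their minima \cite{Pe}.) Orient the string with leader $j$ so that $p_j$ is traversed from $-j$ to $j$. Then multiply this orientation by $\eps$ once for each $i\in\{1,\dots,j-1\}$ which is not the leader of a string or cycle. Closing a string does not change the set of leaders. Joining two strings removes the larger of their leaders, and attaching a string to the root removes its leader. Hence (F1)--(F3) hold. Denote the associated set by $\Lambda_n^\eps$.

\begin{proposition}\label{std}
The set $\Lambda^\eps_n$ is a cross-section of $\B_n$. If $T$ is associated with an $\eps$-framing of any height, then $T\Lambda_n^\eps\subseteq T$.
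\end{proposition}

\begin{proof}
The set $\Lambda_n^\eps$ contains the identity and the elements $\gamma_e=[\{e\},g_e,\mu_{n-2}]$. Let $\alpha_\kappa\in T$ have rank $s$. If $e\subseteq M_s$, then $\alpha_\kappa\gamma_e=\alpha_{\kappa+f_\kappa^{-1}(e)}$ by \eqref{ge} and \eqref{rule}. If $e\not\subseteq M_s$, then \eqref{ge} gives $z_s\gamma_e=z_s$, so $\alpha_\kappa\gamma_e=\alpha_\kappa$. For $T=\Lambda^\eps_n$ these formulas show that $\Lambda_n^\eps$ is the monoid generated by the $\gamma_e$. Both assertions follow.
\end{proof}

Up to the numbering of points, $\Lambda_n^+$ and $\Lambda_n^-$ are the regular and alternating cross-sections of \cite{KMM}, now given in closed form. Note that $z_s\Lambda_n^\eps=\Lambda_s^\eps$.

\begin{lemma}\label{stab}
Conjugation by $-\id$ preserves $\Lambda^\eps_n$. Let $n\geq4$, and suppose that the conjugate of $\Lambda_n^\eps$ by $w\in\Sy_n$ agrees with $\Lambda_n^{\eps'}$ in all ranks at most $5$. Then $w=\pm\id$, and $\eps=\eps'$ if $n\geq5$.
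\end{lemma}

\begin{proof}
Standard frames satisfy $f_{-\kappa}(-x)=-f_\kappa(x)$, which gives the first claim. By comparison of cokernels, $w$ permutes the letters and preserves $p_1$ and $p_2$. Replacing $w$ by $-w$, we may assume $w(1)=1$. The standard frame of $\pi-p_i$ sends $i$ to $1$, so $w(i)>0$ for $i>0$. For $i<j$, that of $\pi-p_i-p_j$ sends $p_i$ to $p_1$, so $w(i)<w(j)$. Thus $w=\id$. For odd $n\geq5$, the sign $\eps$ is read off from the string $p_2$ when $p_1$ lies in the root. For even $n\geq6$, it is read off from the string $p_3$ when $p_1$ and $p_2$ lie in one cycle.
\end{proof}

The next two statements concern the top rank and are essentially due to \cite{KMM}; see Corollary~3, Propositions~7, 11 and 12, and Theorem~19 there. We prove them in the form needed below.

\begin{lemma}\label{top}
The monoid generated by a seed $G$ of rank $n-2$ is a cross-section of $\B_n$.
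\end{lemma}

\begin{proof}
We use induction, the cases $n\leq3$ being clear. Let $\gamma_e\in G$ have kernel $\{e\}$. By Lemma~\ref{cok} we may assume that $z=z_{n-2}$ belongs to $G$ and is a right identity for it. If $e$ meets $p_m$, then $z\gamma_e$ has rank $n-2$ and equals $z$. Otherwise $h_e=z\gamma_e$ has kernel $\{p_m,e\}$. For disjoint $e,e'$ there is a unique $\gamma_{e,e'}\in G^2$ with kernel $\{e,e'\}$, and it lies in $\gamma_eG\cap\gamma_{e'}G$ by \eqref{prod}.

We have $h_eh_d=z\gamma_e\gamma_d=z\gamma_{e,e'}$ for some $e'$. If $e'$ meets $p_m$, this product lies in $z\gamma_{e'}G=zG$. Otherwise it has kernel $\{p_m,e,e'\}$ and is determined by this kernel. So the $h_e$ form a seed in $\B_{n-2}$, and they generate a cross-section $\Lambda$ of $\B_{n-2}$.

The products of elements of $G$ which begin with $\gamma_e$ form the set $\gamma_e\Lambda$. By (E), it has exactly one element for each kernel $\kappa\ni e$. If $e,e'\in\kappa$, the two elements so obtained coincide, because $\gamma_{e,e'}\Lambda\subseteq\gamma_e\Lambda\cap\gamma_{e'}\Lambda$ has an element with kernel $\kappa$.
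\end{proof}

\begin{proposition}\label{whole}
For $n\neq5,6$, every cross-section of $\B_n$ is conjugate to $\Lambda_n^+$ or $\Lambda_n^-$.
\end{proposition}

\begin{proof}
For the moment let $n$ be arbitrary. We may assume that the cross-section is canonical, so that it contains every $z_q$. By (C), each $f_\kappa$ is a frame in which the strings are ordered by their leaders.

In this proof write $[\{e\},g_e,\mu_{n-2}]$ for the element $\gamma_e$ with kernel $\{e\}$. Let $e=\{a,b\}$ with $|a|\leq|b|=j$, and choose $q$ with $\lfloor q/2\rfloor=j-1$. By (C), $z_q\gamma_e$ has rank $q$, so it equals $z_q$. Therefore \eqref{ge} holds with some signs $\sigma=\sigma(e,|x|)$. Conjugation by a sign change $x\mapsto\eta_{|x|}x$ multiplies $\sigma(p_1,i)$ by $\eta_i\eta_{i-1}$. So we may assume that $\sigma(p_1,i)=1$ for all $i\geq2$.

For disjoint $e,e'$, comparison of kernels gives $\gamma_e\gamma_{g_e(e')}=\gamma_{e'}\gamma_{g_{e'}(e)}$. If all four ends have absolute value less than $i$, then following the point $i$ yields
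\begin{equation}\label{coc}
\sigma(e,i)\,\sigma(g_e(e'),i-1)=\sigma(e',i)\,\sigma(g_{e'}(e),i-1).
\end{equation}
Taking $e=p_1$, $e'=p_j$, we get $\sigma(p_j,i)=1$ by induction on $j$. Taking $e'=p_c$, we then get $\sigma(e,i)=\sigma(g_{p_c}(e),i-1)$. So the letters below $p_i$ which do not meet $e$ can be deleted one by one. For $|a|<|b|$ it follows that $\sigma(e,i)$ depends only on the signs of $a$ and $b$. Denote it by $\tau(\sgn a,\sgn b)$.

Let $x,y,v\in\{\pm1\}$. For $n\geq6$, the choice $e=\{x,2y\}$, $e'=\{-x,-2y\}$, $i=3$ in \eqref{coc} gives
\begin{equation}\label{sym}
\tau(x,y)=\tau(-x,-y).
\end{equation}
For odd $n\geq7$, the choice $e=\{0,2y\}$, $e'=\{x,-2y\}$, $i=3$ gives $\tau(0,y)=\tau(x,-y)$. Together with \eqref{sym}, this makes $\tau$ constant. For even $n\geq8$, the choice $e=\{x,2y\}$, $e'=\{-x,3v\}$, $i=4$ gives $\tau(-x,v\tau(x,y))=\tau(-x,v)$. If some $\tau(x,y)$ is $-1$, this and \eqref{sym} make $\tau$ constant; otherwise $\tau=1$. For $n\leq4$ no value of $\tau$ occurs. In each case the generators $\gamma_e$ are those of some $\Lambda_n^\eps$.
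\end{proof}

We now pass to seeds of lower rank. The point of the next proof is to control the products of rank less than $r-2$, about which nothing is assumed.

\begin{proposition}\label{seed}
Let $G$ be a seed of rank $r$, where $5\leq r\leq n-2$. After a conjugation, $G$ is contained in the set associated with an $\eps$-framing of height $r$. Moreover, $z_r\in G$, and $z_r\alpha_\kappa\in\Lambda_r^\eps$ whenever $\kappa$ has rank $r$ and at most one outer string.
\end{proposition}

\begin{proof}
{\em Step 1.} By Lemma~\ref{cok} we may assume that the common cokernel is $\mu_r$, so $z=z_r\in G$. The set $G_0=G\cap\B_{r+2}$ is a seed in $\B_{r+2}$. By Lemma~\ref{top} and Proposition~\ref{whole}, after permuting $M_{r+2}$ we may assume $G_0\subseteq\Lambda^\eps_{r+2}$. Put $\Lambda=\Lambda_r^\eps$. For an edge $d\subseteq M_r$, let $h_d\in\Lambda$ have kernel $\mu_r+d$. Then $h_d\in zG_0$, so $Gh_d\subseteq G^2$.

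Given $\kappa$ of rank at most $r$, choose $\lambda\subseteq\kappa$ of rank $r$. Let $\alpha_\lambda\in G$ have kernel $\lambda$, and let $\alpha_\kappa$ be the element of $\alpha_\lambda\Lambda$ with kernel $\kappa$. This does not depend on $\lambda$. To see it, it suffices to compare two choices $\lambda,\lambda'$ differing in one edge. The elements $\alpha_\lambda h_d$ and $\alpha_{\lambda'}h_{d'}$ with kernel $\lambda\cup\lambda'$ are equal, since $G$ is a seed, and we apply (E) to this common element.

By construction $\alpha_\kappa=[\kappa,f_\kappa,\mu_{\rank\kappa}]$ and $\alpha_{\kappa+e}=\alpha_\kappa h_{f_\kappa(e)}$. Hence \eqref{rule} holds.

{\em Step 2.} It remains to show that each $f_\kappa$ is a frame. By \eqref{rule} this property passes from $\kappa$ to $\kappa+e$, so let $\kappa$ have rank $r$. We use induction on the number $k$ of its outer strings. By (C), $\rank z\alpha_\kappa=r-2k$.

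If $k\leq1$, the seed condition shows that $z\alpha_\kappa$ is $z$ or some $h_d$. Then $z_*\alpha_\kappa=z_*z\alpha_\kappa\in\Lambda$ has cokernel $\pi$, and $f_\kappa$ is a frame by (C).

Let $k\geq2$, and let $\{a,b\}$ and $\{a',b'\}$ be the pairs of ends of two outer strings. Since $\rank z\alpha_\kappa<r$, some path formed by edges of $\kappa$ and $\mu_r$ joins two points of $M_r$. Fix an edge $d\in\kappa$ on it. Suppose that an edge $e\subseteq F(\kappa)$ meets $\{a,b,a',b'\}$. Then $\kappa+e$ has $k-1$ outer strings. So does $\kappa+e-d$, because both ends of $d$ stay connected to $M_r$. By induction $f_{\kappa+e-d}$ is a frame, and hence $f_{\kappa+e}$ is a frame.

Define $u$ by $f_\kappa(u)=-f_\kappa(a)$. As $r\geq5$, we can choose $e$ meeting $\{a',b'\}$ and avoiding $a,b,u$. By \eqref{ge} and \eqref{rule}, $f_{\kappa+e}(u)=-f_{\kappa+e}(a)$. But $a,b$ are still the ends of a string of $\kappa+e$, so $u=b$. Thus $f_\kappa(\{a,b\})$ is a letter. Now take $e=\{a,b\}$. Then $g_{f_\kappa(e)}$ commutes with negation. Since $f_{\kappa+e}$ is a frame, $f_\kappa$ maps the ends of every other string to a letter as well.
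\end{proof}

A {\em state} is a matching of rank at most $1$. To {\em open} a cycle of a state is to delete from the state one edge of that cycle. To {\em merge} two cycles is to open both and reconnect the four ends in one of the two ways which give a single cycle.

An $\eps$-framing of height at least $4$ orients every cycle of every state: open the cycle and take the orientation of the resulting string. The edge deleted is immaterial. Indeed, deleting two edges of the cycle gives two strings, and by (F2) restoring either edge extends the orientation of the earlier one. By (F1), every string of a matching is oriented as in the state obtained by closing all strings.

The following statement is the source of the bound $6$, which is the least rank allowing three strings.

\begin{proposition}\label{rigid}
Let $(f_\kappa)$ be an $\eps$-framing of height $r\geq6$. Then there is $w\in\Sy_n$, permuting the letters, such that $f_\kappa\circ w^{-1}$ is the standard frame of $w(\kappa)$ for every $\kappa$.
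\end{proposition}

\begin{proof}
{\em Step 1.} Compare two cycles $C,D$ of a state by opening both and comparing the strings. This does not depend on the edges deleted. For, delete two edges of $C$ and one of $D$, obtaining strings $C_1,C_2,D$. Whichever edge of $C$ is restored, by (F2) the new string precedes $D$ exactly when $C_1$ or $C_2$ does. Any three cycles can be opened at once, so by (F1) we get a linear order on the cycles of each state. Again by (F1), these orders and the orientations of the cycles determine all frames.

{\em Step 2.} A {\em move} on a state either merges two cycles, or opens one cycle and attaches it to the root. Opening one further cycle and applying (F1)--(F3), we obtain:
\begin{enumerate}[(a)]
\item A merge of $C$ and $D$ extends the orientation of the earlier of them. It precedes an untouched cycle exactly when $C$ or $D$ did.
\item The orientation of an untouched cycle is multiplied by $\eps$ if that cycle followed all cycles involved in the move. Otherwise it is unchanged.
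\end{enumerate}
We claim that also the following holds.
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item Two untouched cycles $A,B$ keep their order.
\end{enumerate}
Opening both could require four strings, so we use orientations instead. Let the move take $S$ to $S'$. Open $A$ and $B$ at fixed edges, and let $E_1,E_2$ be their two merges. Replacing $A,B$ by $E_i$ turns $S,S'$ into states $S_i,S_i'$, which are related by the same move. By (a), $A$ precedes $B$ in $S$ if and only if the orientations of $E_1$ in $S_1$ and of $E_2$ in $S_2$ agree along $A$. The same holds with primes.

Also by (a), $E_i$ follows all cycles involved in the move $S_i\to S_i'$ if and only if both $A$ and $B$ follow them in $S$. This condition does not depend on $i$. By (b), the orientations of $E_1$ and $E_2$ are multiplied by the same sign. This proves (c).

{\em Step 3.} Every state can be reached from $\pi$ by moves, by building its cycles and its root one letter at a time. By (a)--(c), the framing is therefore determined by the order and the orientations of the one-letter cycles of $\pi$. Let $w$ send the $i$-th of these cycles to $p_i$, oriented from $-i$ to $i$. The framing transported by $w$ has the same data at $\pi$ as the standard one, so the two coincide.
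\end{proof}

\section{The main results}\label{s4}

\begin{theorem}\label{main}
Let $6\leq r\leq n-2$.
\begin{enumerate}[(i)]
\item Every seed of rank $r$ is contained in exactly one cross-section of $\B_n$.
\item For every $t\leq r-2$, restriction is a bijection from the cross-sections of $\B_n$ to those of $Q_{t,r}$. In particular this holds for the ideal $I_r$.
\item For every $t\leq r-2$, the semigroup $Q_{t,r}$ has exactly $n!$ cross-sections. They form two conjugacy classes of size $n!/2$, represented by the restrictions of $\Lambda_n^+$ and $\Lambda_n^-$.
\end{enumerate}
\end{theorem}

\begin{proof}
Conjugate the seed $G$ as in Proposition~\ref{seed}, and take $w$ as in the proof of Proposition~\ref{rigid}. Since $f_{\mu_r}=\id$, the inner letters have their natural order and orientations in the state $\pi$.

Let $p$ be an outer letter. It is the only outer string of $\kappa=\mu_r-p+p_1$. Hence $z_r\alpha_\kappa$ lies in $\Lambda_r^\eps$ and has cokernel $\mu_{r-2}$. By (C), $p$ is the last string of $\kappa$, so it follows $p_{\lfloor r/2\rfloor}$ in $\pi$. Thus $w$ fixes $M_r$ pointwise and preserves $\mu_r$. Conjugation by $w$ therefore takes $[\kappa,f_\kappa,\mu_r]$ to $[w(\kappa),f_\kappa\circ w^{-1},\mu_r]$, and takes $G$ into $\Lambda_n^\eps$.

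Two cross-sections of $\B_n$ containing $G$ agree on $I_r$, by \eqref{gen}. They are then equal by Proposition~\ref{whole} and Lemma~\ref{stab}. This proves (i). A cross-section of $Q_{t,r}$ is generated by its seed of rank $r$, so (ii) follows. Part (iii) follows from (ii), Proposition~\ref{whole} and Lemma~\ref{stab}.
\end{proof}

The next theorem also covers the ranks $3$, $4$ and $5$, where there are far more cross-sections.

\begin{theorem}\label{iso}
Let $3\leq r\leq n-2$ and $t\leq r-2$. Every isomorphism between two cross-sections of $Q_{t,r}$ is conjugation by an element of $\Sy_n$.
\end{theorem}

We first recover the set $M$ from the inclusions between matchings.

\begin{lemma}\label{aut}
Let $3\leq r\leq n-2$. Every permutation $\theta$ of the matchings of ranks $r$ and $r-2$ which preserves rank and inclusion is induced by an element of $\Sy_n$.
\end{lemma}

\begin{proof}
Suppose first that $r\geq4$. Call three matchings of rank $r$ a {\em triangle} if their pairwise unions, its {\em sides}, are three different matchings of rank $r-2$. A triangle has the form $\nu+e_1,\nu+e_2,\nu+e_3$, and its union $N$ is a matching of rank $r-4$. The triangles with union $N$ correspond to the three-element subsets of $N$. Hence two triangles have the same union if and only if they are linked by a chain of triangles in which neighbors share two sides. The sides of these triangles are all the matchings of rank $r-2$ contained in $N$. So $\theta$ extends to rank $r-4$, preserving inclusion. By iteration we may assume, for any $r\geq3$, that $\theta$ is defined on all ranks at most $r$.

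Call two different states {\em adjacent} if they contain a common matching of rank $3$ or $4$, according to the parity of $n$. Let $c$ be the number of cycles in the symmetric difference of states $S,S'$, and put
\[
\delta(S,S')=|S\setminus S'|-(-1)^n c.
\]
Fix $e\in S$, and replace $S$ by an adjacent state not containing $e$.

For even $n$, this re-pairs the ends of $e$ and another edge $e'\in S$. If $e,e'$ lie in different components of $S\cup S'$, then $\delta$ grows by $1$. Otherwise one re-pairing lowers $\delta$ by $1$ and the other preserves it.

For odd $n$, the edge $e$ is replaced by an edge from one of its ends to the free point. If $e\in S'$, then $\delta$ grows by $1$. If $e$ is on a cycle of the symmetric difference, $\delta$ drops by $1$. Otherwise $e$ is on the path starting at the free point of $S$. Then one choice preserves $\delta$, and the other changes it by $1$, downwards if $e$ is the first edge of $S$ on the path.

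So $\delta$ is the distance in the adjacency graph; for even $n$ this formula is in \cite{Je}. The same case analysis shows that $e\in S'$ if and only if every neighbor of $S$ not containing $e$ is farther from $S'$ than $S$ is. These neighbors are the states other than $S$ which contain a submatching of $S-e$ of rank $3$ or $4$. Consequently, if $\theta(S-e)=\theta(S)-\bar e$, then $\theta$ maps the states containing $e$ onto the states containing $\bar e$.

As $n\geq5$, an edge is determined by the states containing it. Thus $e\mapsto\bar e$ is a well-defined permutation of the edges, and it preserves disjointness. By Whitney's theorem \cite{Wh}, for $n\geq5$ such a permutation is induced by some $w\in\Sy_n$. Hence $\theta$ agrees with $w$ on states. Finally, a matching of rank $r$ is the intersection of the states containing it, and one of rank $r-2$ is the union of its submatchings of rank $r$.
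\end{proof}

\begin{proof}[Proof of Theorem~\ref{iso}]
Let $\varphi:T\to T'$ be an isomorphism. By Lemma~\ref{cok} and \eqref{gen}, $\alpha_\lambda\in\alpha_\kappa T$ if and only if $\kappa\subseteq\lambda$. So $\varphi$ induces a permutation of the kernels which preserves inclusion, and hence rank. By Lemma~\ref{aut} we may assume, after a conjugation, that it fixes all kernels of ranks $r$ and $r-2$.

Let $\nu,\nu'$ be the cokernels of rank $r$ in $T,T'$, and suppose that $p\in\nu\setminus\nu'$. In the edges of $\nu'$, replace those points of $p$ which occur there by distinct points of $F(\nu')\setminus p$. Call the resulting matching $\kappa$. Right multiplication by an element with kernel $\kappa$ preserves the rank of elements with cokernel $\nu'$. It lowers the rank of elements with cokernel $\nu$, because $p\subseteq F(\kappa)$. This contradicts the existence of $\varphi$, so $\nu=\nu'$.

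Applying $\varphi$ to \eqref{gen}, we now see that for $\alpha$ of rank $r$ the maps $f_\alpha$ and $f_{\varphi(\alpha)}$ act equally on two-element subsets. Since $r\geq3$, they are equal. So $\varphi$ fixes the elements of rank $r$, and these generate $T$.
\end{proof}

\begin{corollary}
The cross-sections of $\B_5$ fall into three isomorphism classes, and those of $\B_6$ into four.
\end{corollary}

\begin{proof}
By Theorem~\ref{iso} it suffices to count conjugacy classes. In the proof of Proposition~\ref{whole}, the permutation which makes a cross-section canonical with all $\sigma(p_1,i)=1$ is unique up to $-\id$. Conjugation by $-\id$ replaces $\tau(x,y)$ by $\tau(-x,-y)$. So the number of cross-sections is $n!/2$ times the number of functions $\tau$ which occur.

For $n=5$ the parameters are the two signs $\tau(0,\pm1)$. For $n=6$, by \eqref{sym}, they are the two signs $\tau(1,\pm1)$. In both cases there are $2\cdot n!$ cross-sections \cite[Theorem~19]{KMM}, so all four choices occur. Conjugation by $-\id$ exchanges the two parameters for $n=5$ and fixes them for $n=6$.
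\end{proof}

The remark ending Section~4 of \cite{KMM}, that all cross-sections of $\B_5$ are isomorphic, therefore needs correction. So does the description of stabilizers in \cite[Theorem~19]{KMM} when $n=5$: the class with $\tau(0,1)\neq\tau(0,-1)$ has trivial stabilizers. The enumeration given there is not affected.

\section{On small ranks and principal factors}\label{s5}

Throughout this section $r\leq n-2$. With $(-1)!!=1$, put
\[
N_r=\binom nr(n-r-1)!!,\qquad u_r=N_r-\frac{(n+r-1)!!}{(2r-1)!!}.
\]
Thus $N_r$ is the number of matchings of rank $r$.

\begin{proposition}\label{easy}
The principal factor $Q_{r,r}$ has $N_r(r!)^{u_r}$ cross-sections. This includes the ideals $I_0$ and $I_1$. For $r=2,3$ the ideal $I_r$ has $\binom r2N_r2^{u_r}$ cross-sections.
\end{proposition}

\begin{proof}
Choose the cokernel $\nu=\nu_r$, and let $z=[\nu,\id,\nu]$. Let $a(n,r)$ count the kernels $\kappa$ of rank $r$ for which $z\alpha_\kappa$ has rank $r$. Equivalently, it counts the idempotents in an $\mathcal L$--class; compare \cite{DE}. A given point of $F(\nu)$ is either free in such a $\kappa$ or joined to a point covered by $\nu$. Hence
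\[
a(n,r)=a(n-1,r-1)+(n-r)a(n-2,r),
\]
with $a(n,n)=1$ and $a(n,0)=(n-1)!!$. It follows that $a(n,r)=N_r-u_r$.

As $\alpha\beta=\alpha z\beta$, closure in $Q_{r,r}$ means that $z\alpha_\kappa=z$ for these $\kappa$. This determines their bijections, and the other $u_r$ bijections are arbitrary.

For $I_2$ and $I_3$ we also choose $\nu_{r-2}\supset\nu$, in $\binom r2$ ways. For each of the other $u_r$ kernels, $z\alpha_\kappa$ must then have cokernel $\nu_{r-2}$. This prescribes the image of one edge under $f_\kappa$ and leaves two choices. There are no further conditions.
\end{proof}

Now let $r\in\{4,5\}$ and $t\leq r-2$, and let $k=m-2$ be the number of outer letters. Call a cross-section of $Q_{t,r}$ {\em normalized of sign $\eps$} if it contains the elements of $\Lambda_r^\eps$ of rank at least $t$. For $r=4$ the sign plays no role. By Lemma~\ref{top} and Proposition~\ref{whole}, used as in Step~1 of Proposition~\ref{seed}, every cross-section is conjugate to a normalized one. (For $r=4$, apply Proposition~\ref{whole} to the cross-section of $\B_4$ generated by $zG_0$.)

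The conjugate of $\Lambda_r^\eps$ involved is determined by the elements whose kernel contains $\nu_r$. By Lemma~\ref{stab}, its stabilizer in $\Sy_n$ has order $2\cdot2^kk!$. Hence the number of all cross-sections is
\begin{equation}\label{count}
\frac{n!}{2^{k+1}k!}\cdot(\text{the number of normalized cross-sections}).
\end{equation}

\begin{lemma}\label{bdry}
The normalized cross-sections of $I_r$ of sign $\eps$ are the sets associated with those $\eps$-framings of height $r$ which give every inner cycle of every state its standard orientation. Every cross-section of $Q_{3,5}$ extends uniquely to $I_5$.
\end{lemma}

\begin{proof}
In a normalized cross-section of $I_r$, left multiplication by $z_*$ shows that the $f_\kappa$ are frames. Right multiplication by $\Lambda_r^\eps$ gives \eqref{rule}.

Conversely, let $T$ be associated with an $\eps$-framing. We have $T=Tz_r$ and $T\Lambda_r^\eps\subseteq T$. So $T$ is a normalized cross-section exactly when $z_rT\subseteq\Lambda_r^\eps$. The kernel of $z_r\alpha_\kappa$ depends only on $\kappa$, so this means that $z_r\alpha_\kappa$ is the same as for the standard framing. Equivalently, the inner strings come first and have their standard order and orientations. The order of two strings is detected by the orientations of their two merges, so the condition on orientations suffices.

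For a cross-section of $Q_{3,5}$, Proposition~\ref{seed} supplies a framing. The condition on inner strings holds in rank $5$ if there is at most one outer string, and it is empty if there are two. It passes to lower ranks by right multiplication by $\Lambda_5^\eps$. Uniqueness follows from Lemma~\ref{cok}.
\end{proof}

A merge of two oriented cycles {\em fits} if it has an orientation extending both. A system of orientations is {\em coherent} if every merge which fits receives that orientation. A cycle or string with leader $j$ is {\em oriented by its leader} if $p_j$ is traversed from $-j$ to $j$.

\begin{theorem}\label{small}
The normalized cross-sections correspond bijectively to the following data.
\begin{enumerate}[(i)]
\item For $I_4$: coherent orientations of the cycles of all states, with inner cycles oriented by their leaders. The orientation of a cycle may depend on the state.
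\item For $Q_{2,4}$: orientations of the strings of all matchings of rank $2$, with inner strings oriented by their leaders, such that for each $\kappa$ of rank $4$ the strings of the six matchings $\kappa+e$ define a transitive tournament on $F(\kappa)$.
\item For $I_5$ and $\eps=1$: coherent orientations of all outer cycles, independent of the state.
\item For $I_5$ and $\eps=-1$: an orientation of each outer letter, together with a tournament on the outer letters which has no directed cycle of length four.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Rule (F2) implies coherence. Conversely, take a coherent system and open two cycles. Exactly one of their two merges fits. The orientation of the other merge extends that of exactly one of the strings, and (F2) holds precisely when this string is declared the earlier. Now apply Lemma~\ref{bdry}.

(ii) Order $M_4$ by $-1\prec-2\prec2\prec1$. The six maps $g_d$, $d\subseteq M_4$, are increasing. So closure under right multiplication by $\Lambda_4^\eps$ says that $f_\kappa$ is an isomorphism from the tournament on $F(\kappa)$ onto this chain.

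It remains to require $z_4\alpha_\kappa\in\Lambda_4^\eps$ whenever $\kappa$ has an inner string, since otherwise this product has rank $0$. In rank $2$ this is the stated condition. It implies the condition in rank $4$. Indeed, let $A$ be the string with the smaller leader. The five strings containing $A$ in the matchings $\kappa+e$ are oriented by that leader, so the ends of $A$ go to $-1$ and $1$ as required. The orientation of the second string is read off after closing $A$.

(iii) By (F3), attaching a cycle to the root does not change the orientations of the other cycles. These moves and their inverses connect all states containing a given cycle. So the orientation depends only on the cycle, and conversely this implies (F3). The rest is as in (i). Merges involving an inner cycle are automatically coherent.

(iv) {\em Step 1.} Consider a $(-1)$-framing of height $5$. Let $Z$ be a set of disjoint cycles, and $A$ a cycle disjoint from them. Write $o_Z(A)$ for the orientation of $A$ in a state whose set of cycles is $Z+A$. This is independent of the root. Indeed, by (F3) it is unchanged when a terminal segment of the root is reversed, and such reversals connect all roots on a given set of letters.

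Write $A<_ZB$ if $o_{Z+A}(B)\neq o_Z(B)$. By (F3), this says that $A$ precedes $B$ when both are opened. Thus the framings correspond to the families $o_Z$ with the following property.
\begin{itemize}
\item[($*$)] For disjoint $A,B$, exactly one of $A<_ZB$ and $B<_ZA$ holds. If $A<_ZB$, then $o_Z(E)$ extends $o_Z(A)$ for every merge $E$ of $A$ and $B$.
\end{itemize}

{\em Step 2.} Fix $Z$, and open three disjoint cycles $A,B,D$, oriented by $o_Z$. Write their merges as cyclic words, with exponents $\pm1$ giving the directions of traversal. The {\em sign} of a word is $1$ if it agrees with $o_Z$, and $-1$ otherwise. Let $\Phi$ be the sign of $A^xB^yD^v$. By ($*$), if one factor has the same sign as the merge of the other two, then $\Phi$ is that sign.

If the triple is cyclic for $<_Z$, it follows that $\Phi$ is the majority of $x,y,v$. If it is transitive with first member $A$, it follows that $\Phi=x$ when $y=x$ or $v=x$. We also have $\Phi=x$ when $y=v$. For, adding $A$ to $Z$ reverses both $B$ and $D$, hence reverses their fitting merge, so that $A$ precedes this merge.

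So in a transitive triple, a merge of two members compares with the third as its earlier part does. In a cyclic triple, it precedes the third exactly when it fits. Therefore adding $D$ to $Z$ affects the two merges of $A,B$ differently exactly in the cyclic case. That is:
\begin{itemize}
\item[($**$)] $<_{Z+D}$ and $<_Z$ differ on $A,B$ if and only if $A,B,D$ is a cyclic triple for $<_Z$.
\end{itemize}
These rules determine the family from the values of $o_\varnothing$ and $<_\varnothing$ on letters, by induction first on the number of letters involved and then on $|Z|$.

Suppose that $A<D<B<E<A$ for $<_\varnothing$. By symmetry assume $D<E$. By ($**$), after adding $D$ we have $A<B$, $A<E$, $B<E$, and then adding $E$ leaves $A<B$. After adding $E$ first we have $B<A$, $D<A$, $D<B$, and then adding $D$ leaves $B<A$. This contradiction excludes directed cycles of length four.

{\em Step 3.} Conversely, orient all letters, and take a tournament on them without such cycles. A strong tournament on at least four vertices has a directed cycle of length four \cite{Mo}. So the strong components, which are linearly ordered, are single letters and cyclic triples.

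On a single letter use its orientation. On a triple $a<b<c<a$, orient the cycles with three letters by majority, and use the following signs and their cyclic shifts:
\begin{gather*}
o_\varnothing(a)=o_{\{b\}}(a)=o_{\{b,c\}}(a)=1,\qquad o_{\{c\}}(a)=-1,\\
o_\varnothing(a^xb^y)=x,\qquad o_{\{c\}}(a^xb^y)=y,\qquad o_{\{a^xb^y\}}(c)=-xy.
\end{gather*}
Up to shifts there are three cases of ($*$). We have $a<_\varnothing b$, we have $b<_{\{c\}}a$, and $a^xb^y<_\varnothing c$ holds exactly when $x=y$. In each case exactly one of the two opposite relations holds, and the merges have the required signs.

For general $Z$ and $A$, let $K$ be the first component met by $A$. Keep those cycles of $Z$ whose first component is $K$, and delete from them and from $A$ all letters outside $K$. Orient $A$ according to the family just defined on $K$. Then reverse it once for each cycle of $Z$ whose first component precedes $K$. If the first component of $A$ precedes that of $B$, then adding $A$ reverses $B$, adding $B$ does not affect $A$, and their merges are oriented as $A$ is. If the first components agree, ($*$) reduces to the case of a triple. So ($*$) holds.

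Finally, the condition of Lemma~\ref{bdry} says that $p_1$ and $p_2$ are the first two components and that $o_\varnothing$ has its standard values on them. What remains is the data in (iv).
\end{proof}

Let $c_k$ be the number of systems in (iii), and $t_k$ the number of tournaments in (iv). The description of the strong components gives
\[
\sum_{k\geq0}t_k\frac{x^k}{k!}=\frac1{1-x-x^3/3}.
\]
By \eqref{count}, the ideal $I_5$ has $n!\,(c_k+2^kt_k)/(2^{k+1}k!)$ cross-sections. We can now show that neither hypothesis of Theorem~\ref{main}(ii) can be relaxed.

\begin{corollary}\label{sharp}
Let $n\geq7$ and $t\leq r\leq n-2$. Restriction from the cross-sections of $\B_n$ to those of $Q_{t,r}$ is bijective if and only if $t\leq r-2$ and either $r\geq6$, or $r=5$ and $n\in\{7,9\}$. For fixed $r\in\{2,3,4,5\}$, the number $C(n,r)$ of cross-sections of $I_r$ satisfies
\[
\log\log C(n,r)\sim\tfrac12n\log n\qquad(n\to\infty,\ n\equiv r\bmod 2).
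\]
\end{corollary}

\begin{proof}
For $r\leq1$ there are $N_r<n!$ cross-sections. For $r\geq2$, the kernels of rank $r$ which leave both ends of a fixed edge of $\nu$ free are among those counted by $u_r$. Hence
\[
u_r\geq\binom{n-2}{r-2}(n-r-1)!!\geq n.
\]
So the numbers in Proposition~\ref{easy} are divisible by $2^n$, whereas $n!$ is not. This settles the cases $t=r$ and $r\leq3$.

Let $r=4$. Orient all cycles by their leaders, except the one-letter cycle $p_m$. Orient that one arbitrarily in each of the $(n-3)!!$ states containing it. Every such system is coherent. As $2^{(n-3)!!}>2^{k+1}k!$, both $I_4$ and $Q_{2,4}$ have more than $n!$ cross-sections.

Let $r=5$. Restriction is injective by \eqref{gen}, Proposition~\ref{whole} and Lemma~\ref{stab}. Orienting by leaders after a signed permutation of the outer letters gives $c_k\geq2^kk!$, and clearly $c_1=2$, $c_2=8$. Also $t_k=k!$ for $k\leq2$ and $t_k>k!$ for $k\geq3$. So there are exactly $n!$ cross-sections if and only if $n\leq9$. With Theorem~\ref{main}, this proves the first assertion.

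A cross-section of $I_r$ is determined by its elements of rank $r$, so $C(n,r)\leq N_r(r!)^{N_r}$. This gives the upper estimate. For $r\leq4$ the lower estimate follows from the bounds above.

For $r=5$ and $k\geq2$, give the outer letters real weights whose only rational relation, up to a factor, is that their sum is zero. Orient each outer cycle so that the signed sum of its weights is positive. This fails only for the $(k-1)!$ cycles which traverse all $k$ letters with the same sign. These are not fitting merges, and they cannot be merged with another outer cycle. So they may be oriented arbitrarily. Hence $c_k\geq2^{(k-1)!}$, which gives the lower estimate.
\end{proof}

\end{document}
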